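# Spinodal lines and stability of multiply quantized vortices in liquid ³He-⁴He mixtures at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density functional spinodal of vortices in supersaturated helium mixtures is known only for a straight, singly quantized line with axial symmetry imposed. We obtain it for every sufficiently large circulation number $n$, in any two-density gradient functional with a stable planar interface. Its terms of order $n^{-2}$ and $n^{-4}$ involve only the interface tension and the bulk equation of state. We prove that these vortices are stable against splitting and all other small three-dimensional perturbations, from below saturation up to their spinodal. Vortex spinodal lines therefore accumulate on the demixing line. A separate asymptotic calculation shows that bending a vortex into a large ring raises its critical supersaturation.

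---

Quantized vortices in dilute ³He-⁴He solutions collect ³He in their cores [1,2]. When the solution is supersaturated the core swells, and beyond a critical concentration it expands without a barrier [3]. Jezek, Guilleumas, Pi and Barranco [4] computed this vortex spinodal numerically, in density functional theory, for an axially symmetric line with $n=1$. At zero pressure they found a critical supersaturation $\Delta x_{cr}\simeq1.9\%$. Experiments give about 1% [5], or less than 0.5% [6]. They asked whether other vortex configurations could reduce the difference.

Later studies used the hollow core model (HCM) [7–9]. In that model small rings do worse than large ones, while $\Delta x_{cr}$ falls as $n^{-2}$, so that $n=2$ comes much closer to experiment [3,7]. But the HCM assumes that all $n$ quanta stay inside one sharp-walled core. It cannot decide whether the vortex splits, as multiply quantized vortices ordinarily do, and it gives no estimate of its own error.

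In this work we settle both points for large $n$, in the density functional itself. Related results exist for other systems. Shape instabilities of a sharp-walled core were analyzed in Refs. [10–12]. Filled multiple vortices in binary condensates have been found numerically to be stable [13,14]. The thin-wall approximation has been tested numerically for global strings [15], and giant magnetic vortices have been treated rigorously [16]. We know of no previous density functional derivation of the spinodal for $n>1$, or proof of stability up to it.

It is useful to start from the HCM. Let $c=\hbar^2/2m_4$, let $\sigma$ be the interface tension and $\rho$ the bulk ⁴He density. Let $\Delta$ be the pressure of pure ³He minus that of the mixture, at equal ³He chemical potential. A core of radius $R$ has the energy per unit length

$$
\Omega_{HCM}=2\pi\sigma R-\pi\Delta R^2+2\pi c\rho n^2\ln(R_\infty/R), \tag{1}
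$$

which is stationary when

$$
\Delta=\frac{\sigma^2}{4c\rho n^2}\,W(2-W),\qquad W=\frac{2c\rho n^2}{\sigma R}. \tag{2}
$$

Saturation corresponds to $W=2$ and the spinodal to $W=1$. A sharp circular wall becomes unstable to elliptic distortion at $W=3$ (see Refs. [11,12]). Since $R\propto n^2$ while the interface width is fixed, $n^{-2}$ is a natural small parameter.

We now turn to the density functional. With $\psi=\sqrt{\rho_4}\,e^{iS}$, we take the grand potential density

$$
\omega=c|\nabla\psi|^2+\sum_{q,q'=3,4}g_{qq'}(\rho_3,\rho_4)\,\nabla\rho_q\cdot\nabla\rho_{q'}+\omega_b(\rho_3,\rho_4), \tag{3}
$$

where $g_{qq'}$ and $\omega_b$ are smooth over the densities met in the interface. This is the type of functional used in Refs. [4,17]. Cross-gradient terms and a ³He Weizsäcker term are allowed. In the variables $u=(u_1,u_2)=(\sqrt{\rho_4},\rho_3)$, the gradient terms become $G(\nabla u,\nabla u)+c\rho_4|\nabla S|^2$. We require the matrix $G(u)$ to be positive definite.

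Fix $\mu_3$ and write $\mu_4=\mu_4^0-\delta$, where $\mu_4^0$ is the value at coexistence. Let $P_3(\mu_3)$ and $P(\mu_3,\mu_4)$ be the pressures of pure ³He and of the mixture, so that $\Delta=P_3-P$. After adding the constant $P_3$, we have $\omega_b=\omega_0+\delta\rho_4$, with $\omega_0$ independent of $\delta$. We make two assumptions.

**(A)** $\omega_0$ has nondegenerate local minima, of value zero, at pure ³He, $u^-=(0,u_2^-)$, and at the saturated mixture $u^+$, whose ⁴He density is $\rho_+$.

**(B)** They are joined by a planar interface $u^0(s)$ with $u_1^0>0$. Its second variation is nonnegative, and the translation $u^{0\prime}$ is its only zero mode.

These say that the two phases and their interface are locally stable. The tension at the given $\mu_3$ is $\sigma=2\int G_0\,ds$, where $G_0=G(u^{0\prime},u^{0\prime})$. We put the origin of $s$ at the ⁴He equimolar surface, so that $\int s\,(\rho_4^0)'\,ds=0$. From here on $W=2c\rho_+n^2/\sigma R$.

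**Theorem.** *Assume (A) and (B). Fix $\eta>0$ and a compact interval of positive $W$ with 1 and 3 in its interior. For every sufficiently large $n$ there is a continuous family of axially symmetric vortices of circulation $n$, one for each $R$ with $W$ in this interval. Their profiles are $u^0(r-R)+O(n^{-2})$, and they have the following properties.*

*(i) The chemical potentials satisfy*

$$
P_3(\mu_3)-P\!\left(\mu_3,\mu_4-\frac{cn^2}{R^2}\right)=\frac{\sigma}{R}+O(n^{-6}). \tag{4}
$$

*(ii) There is a constant $C$ such that, for $1+Cn^{-2}\le W\le3-\eta$, the second variation of the grand potential is positive for all three-dimensional perturbations other than translations and a constant phase. For $W\le1-Cn^{-2}$ the vortex is radially unstable. For $W\ge3+\eta$ it is unstable to elliptic distortion.*

*(iii) As $W$ decreases through the stable range, the radial mode is the first to become unstable. This happens at*

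$$
\Delta_n=\frac{\sigma^2}{4c\rho\,n^2}+\frac{\rho_\mu\,\sigma^4}{32c^2\rho^4n^4}+O(n^{-6}), \tag{5}
$$

*where $\rho$ and $\rho_\mu=(\partial\rho_4/\partial\mu_4)_{\mu_3}$ refer to the supersaturated bulk. To the same accuracy, this is the largest $\Delta$ in the family.*

To prove this we first construct the solutions, then evaluate a sum rule, and finally bound the second variation. Put $\epsilon=n^{-2}$ and $s=r-R$, so that $R$ is of order $1/\epsilon$. The letters $C,\gamma,\kappa$ denote positive constants independent of $n$ and $R$.

For $S=n\theta$ the Euler-Lagrange equations are

$$
E(u)+\partial_u\omega_0-\frac2r\,Gu'+2V(r)\,u_1e_1=0, \tag{6}
$$

where $e_1=(1,0)$ and

$$
E(u)=-2(Gu')'+(\partial_uG)(u',u'),\qquad V=\delta+cn^2/r^2 .
$$

Let $L$ be the linearization of $E+\partial_u\omega_0$ about $u^0$. It is symmetric, and $Lu^{0\prime}=0$.

Let $\bar u$ equal $u^0(s)$ for $r\ge R/4$, joined smoothly to the constant $u^-$ for $r\le R/8$. It solves Eq. (6) with $\delta=0$ up to $O(\epsilon)$. We look for $u=\bar u+\xi$, treating $\delta$ as a further unknown. We impose $\int p\cdot\xi\,ds=0$, where $p(s)$ is fixed, compactly supported and not orthogonal to $u^{0\prime}$. We regard $(\xi_1e^{in\theta},\xi_2)$ as a function on the plane, with the Hölder norm $C^{2,1/2}$. In this form the equations are a smooth elliptic system, with no singularity on the axis and no explicit $n$.

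The linearization in $(\xi,\delta)$ has an inverse bounded uniformly in $n$ and $R$. Suppose the uniform estimate fails. Then there is a sequence with $n\to\infty$ and $\sup|\xi|+|\delta|=1$ whose images tend to zero. Elliptic estimates allow us to take local limits.

Near $s=0$ the limit is a bounded solution of $L\xi+2\delta u_1^0e_1=0$. Multiplying by $u^{0\prime}$ and integrating gives $\delta\rho_+=0$. By (A), bounded solutions of $L\xi=0$ decay exponentially. They then vanish by (B) and the side condition.

Around points with $s\to\pm\infty$, the limit is a bounded solution of the constant-coefficient system linearized at $u^\pm$. It vanishes by (A). This contradicts the normalization and proves the estimate.

The operator has index zero, since adding a large positive potential on a bounded disc makes its $\xi$ part invertible. It is therefore invertible. The contraction principle now gives a solution, continuous in $R$, with $\|\xi\|+|\delta|\le C\epsilon$.

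We need a sharper description of the tails. Let $u_b(V)$ be the minimum of $\omega_0+V\rho_4$ near $u^+$, and let $h(s)$ be a smooth unit step. Then

$$
u=u^0(s)+h(s)\,[u_b(V(r))-u^+]+O\!\left(\epsilon e^{-\kappa|s|}+\epsilon^3(R/r)^4h(s)\right), \tag{7}
$$

and the first two derivatives of the remainder obey the same bound. Indeed, the explicit terms, cut off near the axis like $\bar u$, satisfy Eq. (6) up to an error of this size. Their difference from $u$ is $O(\epsilon)$. For large $|s|$ it solves a small perturbation of the positive constant-coefficient system, whose Green function decays exponentially. This gives Eq. (7).

Moreover, $u_1>0$ for $r>0$. For $s\ge-s_0$, with $s_0$ large and fixed, this follows from (B). For $s<-s_0$, $u_1$ obeys a scalar Schrödinger equation whose potential is positive by (A), and the maximum principle applies.

The position of the spinodal follows from a sum rule. Define

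$$
B(\xi)=\int_0^\infty G(\xi,\xi)\,\frac{dr}{r},\qquad K=cn^2\int_0^\infty\rho_4\,\frac{dr}{r^3}.
$$

Multiply Eq. (6) by $u'$, use $E(u)\cdot u'=-[G(u',u')]'$, and integrate. For any $n\ge2$ one gets exactly

$$
\Delta-\omega_0(u(0))=2B(u')-2K. \tag{8}
$$

For our solutions, $\omega_0(u(0))$ and the contributions of $r<R/2$ to the integrals are exponentially small.

To evaluate $B(u')$, expand $1/r$ about $1/R$ and use Eq. (7):

$$
2B(u')=\frac1R\int2G(u',u')\,dr-\frac1{R^2}\int2sG_0\,ds+O(\epsilon^3).
$$

With $\xi=u-u^0$, the first integral equals $\sigma+\int2E(u^0)\cdot\xi\,ds+O(\epsilon^2)$. Differentiating the equation for $u^0(\lambda s)$ at $\lambda=1$ gives $L(su^{0\prime})=2E(u^0)$. Equation (6) gives

$$
L\xi=\frac2R\,Gu^{0\prime}-2V(R)\,u_1^0e_1+O\!\left(\epsilon^2(1+|s|)\right).
$$

Since $L$ is symmetric,

$$
\int2E(u^0)\cdot\xi\,ds=\frac1R\int2sG_0\,ds-V(R)\int s\,(\rho_4^0)'\,ds+O(\epsilon^2).
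$$

The last integral vanishes by the choice of origin. The two moments of $G_0$ cancel, leaving

$$
2B(u')=\sigma/R+O(\epsilon^3). \tag{9}
$$

This is the counterpart of the known absence of a Tolman correction to the Laplace pressure of a cylinder of equimolar radius [18].

To evaluate $K$, let $\Theta$ be the sharp unit step and $\rho_b=u_{b,1}^2$. By Eq. (7),

$$
\rho_4=\rho_b(V(r))\,\Theta(s)+[\rho_4^0(s)-\rho_+\Theta(s)]+\text{remainder}.
$$

The bracket has zero integral over $s$. Near the interface the weight $n^2/r^3$ is $O(\epsilon^2)$ and its derivative is $O(\epsilon^3)$. The bracket and the remainder therefore contribute $O(\epsilon^3)$. Changing variables to $V$ and using $\partial P/\partial\mu_4=\rho_4$, we find

$$
2K=P(\mu_3,\mu_4)-P(\mu_3,\mu_4-cn^2/R^2)+O(\epsilon^3). \tag{10}
$$

Equations (8)–(10) prove (i).

With $v=cn^2/R^2$, Eq. (4) reads

$$
\Delta=\sigma/R-\rho v+\tfrac12\rho_\mu v^2+O(\epsilon^3).
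$$

The maximum of the right side over $R$ is Eq. (5). That value is attained, within $O(\epsilon^3)$, whenever $W=1+O(\epsilon)$. It remains to prove the stability statements.

We decompose perturbations into angular harmonics, as is standard for Ginzburg-Landau vortices [19]. Take $u+\xi(r)\cos m\theta$ and $S=n\theta+\chi(r)\sin m\theta$. Up to a positive factor, the second-order change of the grand potential is

$$
Q_m=Q_0(\xi)+m^2B(\xi)+cD_m(\chi)+4cnm\int u_1\xi_1\chi\,\frac{dr}{r}, \tag{11}
$$

$$
D_m(\chi)=\int\rho_4\left(\chi'^2+\frac{m^2\chi^2}{r^2}\right)r\,dr .
$$

Here $Q_0(\xi)=\frac12\int\xi\cdot\mathcal L\xi\,r\,dr$, and $\mathcal L$ is the linearization of Eq. (6). A wave number $k$ along the line adds the positive term $k^2\int[G(\xi,\xi)+c\rho_4\chi^2]\,r\,dr$, so we may set $k=0$. For $m=0$ the phase decouples and contributes positively.

Perturbations vanishing near the axis are dense in the energy norm. The amplitude-phase variables therefore lose no generality, and modes that split the phase singularity are included.

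Consider first $m=0$. Differentiating Eq. (6) gives

$$
\mathcal Lu'=-\frac2{r^2}\,Gu'+\frac{4cn^2}{r^3}\,u_1e_1,\qquad Q_0(u')=2K-B(u'). \tag{12}
$$

Let $\varphi$ be $u'$, cut off smoothly between $R/8$ and $R/4$, and put $\|\xi\|^2=\int G(\xi,\xi)\,r\,dr$. Equations (7), (9), (10) and (12) give

$$
Q_0(\varphi)=\frac{\sigma}{2R}\,[W-1+O(\epsilon)],\qquad
B(\varphi)=\frac{\sigma}{2R}\,[1+O(\epsilon^2)],\qquad
\|\mathcal L\varphi\|=O(\epsilon).
$$

Write $\xi=\alpha\varphi+\xi_\perp$, with $\xi_\perp$ orthogonal to $\varphi$. Then $Q_0(\xi_\perp)\ge\gamma\|\xi_\perp\|^2$. To see this, use a slowly varying partition of unity. Near the interface, $Q_0$ tends to the planar form, which by (A) and (B) has a gap above $u^{0\prime}$. Away from it, $Q_0$ is positive by (A).

The cross term is at most $C\epsilon|\alpha|\,\|\xi_\perp\|$. Hence

$$
Q_0(\xi)\ge\frac{\sigma}{2R}(W-1-C\epsilon)\,\alpha^2+\frac\gamma2\|\xi_\perp\|^2. \tag{13}
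$$

Together with the value of $Q_0(\varphi)$, this places the radial instability at $W=1+O(\epsilon)$. We next suppose that $Q_0\ge0$ and $W\le3-\eta$, and show that no other mode is unstable.

High harmonics are harmless. Completing the square in $\chi$ shows that the last two terms of Eq. (11) sum to at least $-4cn^2\int\xi_1^2\,dr/r$. Thus $Q_m>0$ for $m\ge Mn$, where $M$ depends only on the lower bound of $G$.

For $1\le m<Mn$ we first remove the inner core, where $n/r$ is large. Use the Cartesian perturbation $w=(\xi_1,u_1\chi,\xi_2)$. For $r\le R/2$ the vortex is exponentially close to pure ³He. Therefore $Q_m(w)\ge\gamma\int|w|^2r\,dr$ for $w$ supported there, whatever $m$ and $n$ may be.

Let $j_1=\sin\beta$ and $j_2=\cos\beta$, where $\beta$ is a smooth function of $r/R$ that falls from $\pi/2$ at $R/4$ to zero at $R/2$. Since $j_1^2+j_2^2=1$, the localization identity gives

$$
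Q_m(w)\ge Q_m(j_1w)+Q_m(j_2w)-C\int\beta'^2|w|^2r\,dr .
$$

Because $\beta\ge0$ and $|\beta''|\le C/R^2$, we have $\beta'^2\le Cj_1/R^2$. Hence $C\beta'^2\le\gamma j_1^2/2+C'R^{-4}$. The first part of this error is absorbed by $Q_m(j_1w)$. The second is absorbed by $Q_m(j_1w)$ and by a fraction $O(\epsilon^2)$ of the terms $B$ and $D_m$ of $j_2w$. It thus suffices to treat perturbations supported in $r\ge R/4$, allowing these relative errors.

For such perturbations, let $-T_m(\xi)$ be the minimum over $\chi$ of the last two terms of Eq. (11). The nonnegative quadratic form $T_m$ has three properties.

First, by the same completion of the square,

$$
T_m(\xi)\le4cn^2\int_{R/4}^\infty\xi_1^2\,\frac{dr}r\le C\epsilon\|\xi\|^2. \tag{14}
$$

Second, $T_m/m^2$ is nonincreasing in $m$. This follows on substituting $\chi=m\tilde\chi$.

Third, for $m=2$ and $m=3$,

$$
T_m(\varphi)=\frac{\sigma}{2R}\,mW\,[1+o(1)]. \tag{15}
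$$

To prove Eq. (15), note that the coupling term for $\xi=\varphi$ is $2cnm\int\rho_4'\chi\,dr/r$. Replace $1/r$ in it by $f=R^{m-1}/r^m$. The difference is the coupling for $\xi_1=u_1'[1-(R/r)^{m-1}]$. By Eq. (7) and the first bound in Eq. (14), this has $T_m=O(\epsilon^2)$, which is negligible.

Integration by parts and the Schwarz inequality then give

$$
\left|\int\rho_4'f\chi\,dr\right|^2=\left|\int\rho_4f\left(\chi'-\frac{m\chi}r\right)dr\right|^2\le\frac{\rho_+}{mR^2}\,[1+o(1)]\,D_m(\chi).
$$

Minimizing over $D_m$ yields $T_m(\varphi)\le c\rho_+n^2mR^{-2}[1+o(1)]$. The choice $\chi=-(n/R)(R/r)^m$, cut off inside the core, attains this bound. This proves Eq. (15).

Now decompose $\xi=\alpha\varphi+\xi_\perp$ as before. For $m<Mn$, both $m^2B(\xi_\perp)$ and $T_m(\xi_\perp)$ are at most $C\epsilon\|\xi_\perp\|^2$. We bound the cross terms of each of these forms by $2xy\le\tau x^2+y^2/\tau$, with $\tau$ a large multiple of $\epsilon$. For $m\ge2$, Eq. (13) then gives

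$$
Q_m\ge\frac{\sigma}{2R}\left[W-1+m^2-\frac{2R}{\sigma}T_m(\varphi)-Cm^2\epsilon\right]\alpha^2+\frac\gamma4\|\xi_\perp\|^2. \tag{16}
$$

For $m=2$ the bracket is $3-W+o(1)$, which is positive. For $m\ge3$ we use $T_m\le m^2T_3/9$. The bracket is then at least

$$
W-1+m^2\,[1-W/3-o(1)],
$$

which is positive uniformly in $m$. If $\xi=0$, positivity follows from $D_m$.

For $m=1$, the same estimates show that $Q_1$ is strictly positive on the subspace $\alpha=0$, which has codimension one. The translation $(\xi,\chi)=(u',-n/r)$ is an exact null vector of $Q_1$. A negative direction, or a second null vector, would span with it a plane on which $Q_1\le0$. That plane would meet the subspace $\alpha=0$, which is impossible. So $Q_1\ge0$, with translation as its only zero mode.

Finally, for $W\ge3+\eta$, the trial functions used for Eq. (15) give $Q_2=(\sigma/2R)[3-W+o(1)]<0$. This completes the proof of (ii) and (iii). ∎

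Part of the stability argument holds without any expansion. Take an axially symmetric vortex with any $n\ge2$, and displace its profile radially by a constant times $\cos m\theta$, so that $\xi=u'$. Integration by parts turns the coupling in Eq. (11) into

$$
-2cnm\int\rho_4\left(\frac{\chi'}{r^2}-\frac{\chi}{r^3}\right)r\,dr .
$$

By the Schwarz inequality, relaxing the phase lowers the energy by at most $(m^2+1)K$. Equations (8) and (12) then give, for every $\chi$,

$$
Q_m(u',\chi)\ge(m^2-1)\,[B(u')-K]=\tfrac12(m^2-1)\,[\Delta-\omega_0(u(0))]. \tag{17}
$$

The last bracket is the difference between $\omega_b$ in the bulk and on the axis. Whenever the core is the favored phase in this sense, every such distortion with $m\ge2$ costs energy, already for $n=2$. Equation (17) does not cover general perturbations.

These results bear directly on the critical supersaturation. For large $n$, the vortex is locally stable in the window

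$$
-[3+o(1)]\,\Delta_n<\Delta<\Delta_n .
$$

The window contains the saturated mixture, so the vortex can be present before supersaturation begins. Varying $\mu_3$ traces one spinodal line in the $P$-$x$ plane for each $n$, and these lines converge to the demixing line. For any supersaturation, however small, there is thus a vortex that is locally stable at saturation and loses its stability before that supersaturation is reached. The $n=1$ line of Ref. [4] is not the stability limit of a mixture containing vortices of higher circulation.

The first term of Eq. (5) is the HCM value. Relative to it, the second term is half the fractional decrease of $\rho_4$ between coexistence and the spinodal, and so is of the order of $\Delta x_{cr}$. The width and shape of the interface can enter only at relative order $n^{-4}$. Functionals with the same tension and equation of state therefore agree up to that order.

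At $P=0$, the inputs of Refs. [8] and [3] give $n^2\Delta x_{cr}\simeq1.3\%$ and $1.6\%$, respectively. Extrapolated to $n=2$, the theorem gives a critical radius near 60 Å and $\Delta x_{cr}\simeq0.3$–$0.4\%$, with stability down to about 1% below saturation. This supersaturation is in the range of Ref. [6], as anticipated with the HCM [7].

The $n=2$ figures are an extrapolation, because the proof gives no explicit lower limit on $n$. We have not checked (B) numerically for a particular parametrization, nor studied how such vortices form.

The other possibility raised in Ref. [4] was the vortex ring. We treat it for any fixed $n$, including $n=1$, by a matched asymptotic expansion of the kind used in Ref. [20]. This calculation is not part of the theorem. It assumes that the spinodal of the straight line is a simple fold, with translations as the only zero modes for $m\ne0$.

Let the ring have radius $a\gg R$ and velocity $U$, with the ³He carrying no current in its frame. Put $\tilde S=S-m_4Uz/\hbar$. The kinetic term in that frame is

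$$
c\rho_4|\nabla S|^2-\hbar U\rho_4\,\partial_zS=c\rho_4|\nabla\tilde S|^2-\tfrac12m_4U^2\rho_4 .
$$

The equations are therefore those of a vortex at rest, with $\delta$ replaced by $\tilde\delta=\delta-m_4U^2/2$.

Expand them near the core in powers of $1/a$. The first correction is an $m=1$ harmonic. Regularity and the absence of exponential growth fix it up to a translation, so it contains no $\ln a$. Matching its phase to the outer flow gives $U=(n\hbar/2m_4a)[\ln(a/R)+O(1)]$.

At second order, $\ln a$ enters only through the $m=2$ harmonic, which does not act on $m=0$ at that order. The $m=0$ source is built from the first-order fields. Its projection on the exponentially localized soft mode is a finite constant. The fold thus occurs at $\tilde\delta=\delta_{\rm line}+O(a^{-2})$. Since $d\Delta=\rho\,d\delta$,

$$
\Delta_{\rm ring}-\Delta_{\rm line}=\tfrac12m_4\rho\,U^2+O(a^{-2})\simeq\frac{c\rho n^2}{4a^2}\ln^2\frac aR>0 . \tag{18}
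$$

Large rings are more stable than the straight line, and approach its spinodal from above. This agrees with the trend found numerically in the HCM [7]. Of the two modifications considered here, only higher circulation moves the density functional result toward experiment.

**References**

[1] R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[2] G. Williams and R. Packard, J. Low Temp. Phys. **33**, 459 (1978).

[3] D. M. Jezek, M. Guilleumas, M. Pi and M. Barranco, Phys. Rev. B **51**, 11981 (1995).

[4] D. M. Jezek, M. Guilleumas, M. Pi and M. Barranco, Phys. Rev. B **55**, 11092 (1997); cond-mat/9609169.

[5] V. A. Mikheev, E. Ya. Rudavskii, V. K. Chagovets and G. A. Sheshin, Sov. J. Low Temp. Phys. **17**, 233 (1991).

[6] T. Satoh, M. Morishita, M. Ogata and S. Katoh, Phys. Rev. Lett. **69**, 335 (1992).

[7] D. M. Jezek, M. Pi, M. Barranco, R. J. Lombard and M. Guilleumas, cond-mat/9801115.

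[8] M. Barranco, M. Guilleumas, D. M. Jezek, R. J. Lombard, J. Navarro and M. Pi, cond-mat/9907337.

[9] S. N. Burmistrov and L. B. Dubovskii, arXiv:1803.07869.

[10] J. Ponstein, Appl. Sci. Res. A **8**, 425 (1959).

[11] G. E. Volovik and T. Sh. Misirpashaev, JETP Lett. **51**, 537 (1990).

[12] R. Wegmann and D. Crowdy, Nonlinearity **13**, 2131 (2000).

[13] V. P. Ruban, arXiv:2103.09466.

[14] S. Patrick, A. Gupta, R. Gregory and C. F. Barenghi, arXiv:2304.11638.

[15] A. Chatrchyan, F. Niedermann and P. Richman-Taylor, arXiv:2510.27579.

[16] O. Avadanei and W. Schlag, arXiv:2609.19411.

[17] M. Guilleumas, D. M. Jezek, M. Pi, M. Barranco and J. Navarro, Phys. Rev. B **51**, 1140 (1995).

[18] E. M. Blokhuis and A. E. van Giessen, arXiv:1304.6557.

[19] P. Mironescu, J. Funct. Anal. **130**, 334 (1995).

[20] P. H. Roberts and J. Grant, J. Phys. A **4**, 55 (1971).
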